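\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\PPull}{\mbox{\tt PUSH-PULL}}
\newcommand{\Push}{\mbox{\tt PUSH}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Exp}{\mathbf{E}}
\DeclareMathOperator{\Var}{\mathbf{Var}}

\begin{document}

\title{Exact Asymptotics for Rumor Spreading with Vertex Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We determine, including the leading constant, the worst-case time of \PPull{} rumor spreading on $n$-node graphs with maximum degree at most $\Delta$ and vertex expansion at least $\alpha$.
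With $L=\ln(\alpha n)$ and $\ell=\ln\min\{\Delta,\alpha n\}$, this time is
\[
    (1+o(1))\cdot\frac{\ell\,(2L-\ell)}{\ln 3\cdot\ln(1+\alpha)}
\]
whenever $\ell\to\infty$ and $\alpha$ is bounded away from~1.
We also find the optimal order of the dependence on the failure probability.
This sharpens the $O(\log n\cdot\log(\Delta)/\alpha)$ bound of Giakkoupis~\cite{G14}, and lowers its order of magnitude when $\alpha=n^{-1+o(1)}$.
The bounds extend to the protocol with $k$ calls per round, with $2k+1$ in place of~3.
Our lower-bound method also closes a gap left open by Cruciani, Forster, and de~Vos~\cite{CFV25} for small-set expanders.
\end{abstract}

\section{Introduction}

Randomized rumor spreading is among the simplest ways to broadcast in a network.
At time 0 a single node, the \emph{source}, knows a rumor.
In every round of the \PPull{} protocol each node calls a uniformly random neighbor, and if one end of a call knew the rumor before the round, then both ends know it afterwards.
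The rumor is \emph{pushed} if it travels from the caller, and \emph{pulled} if it travels to the caller.
The protocol was introduced for maintaining replicated databases~\cite{D87}, and it also serves as a basic model for the spread of information in social networks.

The central quantity is the number of rounds until all nodes are informed, and much work has gone into bounding it by the expansion of the network.
For conductance $\phi$ the answer is $O(\log(n)/\phi)$~\cite{CGLP18}.
The corresponding question for vertex expansion $\alpha$ was raised in~\cite{CLP10a}.
Following~\cite{SS11,GS12}, Giakkoupis~\cite{G14} proved that $O(\log n\cdot\log(\Delta)/\alpha)$ rounds suffice with probability $1-n^{-\beta}$, where $\Delta$ is the maximum degree and $\beta$ is any constant.
To our knowledge this is still the best general bound in terms of vertex expansion.
It is optimal up to a constant factor when $\Delta/\alpha\le n^{1-\Omega(1)}$~\cite{GS12}.

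Two questions remain.
The first is the constant factor.
Leading constants are known for complete graphs, random graphs and nearly regular strong expanders, but those analyses rely on regularity and on very good mixing.
The second is the order of magnitude outside the range above.
The bound of~\cite{G14} cannot be tight everywhere: for $\alpha=2/n$ and $\Delta=n$ it is $O(n\log^2n)$, while the expected time is $O(n)$ on every connected graph~\cite{ACMW17}.

\paragraph{Our Contribution.}

We answer both questions.
Every connected graph has vertex expansion at least $2/n$, so we assume throughout that $2/n\le\alpha\le1$ and $\Delta\ge2$.
Let
\[
    L=\ln(\alpha n),\qquad
    \ell=\ln\min\{\Delta,\alpha n\},\qquad
    s=\min\{\Delta,1/\alpha\},\qquad
    B=\frac{\ell\,(2L-\ell)}{\ln3\cdot\ln(1+\alpha)}.
\]
Note that $B=\Theta(\ell L/\alpha)$.

\begin{theorem}
\label{thm:ub}
Let $G$ be an $n$-node graph with maximum degree at most $\Delta$ and vertex expansion at least $\alpha$.
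For every source and all $\epsilon,p\in(0,1)$, with probability at least $1-p$ \PPull{} informs all nodes within
\[
    (1+\epsilon)\,B+\frac{C}{\epsilon^{3}}\left(\frac L\alpha+s\ln\frac1p\right)
\]
rounds, where $C$ is an absolute constant.
\end{theorem}

\begin{theorem}
\label{thm:lb}
For every $\epsilon\in(0,1/2]$ there is an $m_0$ with the following property.
If $\alpha\le1-\epsilon$ and $\min\{\Delta,\alpha n\}\ge m_0$, then there is an $n$-node graph with maximum degree at most $\Delta$ and vertex expansion at least $\alpha$, and a source, for which \PPull{} needs at least $(1-\epsilon)B$ rounds with probability at least $1-1/(\alpha n)$.
\end{theorem}

For large $\ell$, taking $\epsilon=\ell^{-1/4}$ in Theorem~\ref{thm:ub} gives the bound $(1+O(\ell^{-1/4}))B$, both in expectation and with probability $1-1/(\alpha n)$.
Hence the worst-case time is $(1+o(1))B$ whenever $\ell\to\infty$ and $\alpha$ is bounded away from~1.
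If also $\alpha\ge n^{-1+\Omega(1)}$, the same is true with probability $1-n^{-\beta}$.
For example, when $\alpha<1$ is fixed, the worst-case time is asymptotic to
\[
    2\log_3\Delta\cdot\log_{1+\alpha}n
    \quad\text{if $\Delta=n^{o(1)}$ and $\Delta\to\infty$,}
    \qquad
    \log_3n\cdot\log_{1+\alpha}n
    \quad\text{if $\Delta=n$.}
\]
Some restriction on $\alpha$ is needed in Theorem~\ref{thm:lb}, since for even $n$ a graph with $\alpha=1$ has minimum degree at least $n/2$.

Up to a constant factor, Theorem~\ref{thm:ub} is also optimal for bounded $\alpha n$ and for all failure probabilities.

\begin{corollary}
\label{cor:order}
There is an absolute constant $m_1$ such that for all $n,\Delta\ge m_1$, $2/n\le\alpha\le1/2$ and $0<p\le1/2$, the number of rounds that \PPull{} needs in the worst case to inform all nodes with probability $1-p$ is
\[
    \Theta\left(\frac{\log(\alpha n)\cdot\log\min\{\Delta,\alpha n\}}{\alpha}
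    +\min\Big\{\Delta,\frac1\alpha\Big\}\cdot\log\frac1p\right).
\]
\end{corollary}

With $p=n^{-\beta}$ this is never of larger order than the bound of~\cite{G14}, and it is of smaller order whenever $\alpha=n^{-1+o(1)}$.
We do not determine the second-order term, the best constant in front of $s\ln(1/p)$, or the leading constant for bounded $\ell$.
For $\alpha=2/n$ the last of these is an open problem in~\cite{ACMW17}.

The formula for $B$ has a simple meaning.
Flooding may need about $2\log_{1+\alpha}(\alpha n)$ steps, during which the boundary of the informed set grows geometrically from 1 to $\alpha n$ and then shrinks again.
The quantity $B$ charges $\log_3\min\{\Delta,b\}$ rounds for a step with a boundary of $b$ nodes, which is about the time \PPull{} takes on a clique of that size.
So Theorem~\ref{thm:ub} says that no irregular structure is a worse obstacle than a clique.

Our proof follows the case distinction of~\cite{G14}, according to the \emph{boundary expansion} of the informed set $S$.
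If it is low, then~\cite{G14} shows that a constant fraction of the boundary $\partial S$ is informed in $O(\log\Delta)$ expected rounds.
We show that almost all of $\partial S$ is informed in about $\log_3\min\{\Delta,|\partial S|\}$ rounds.
The difficulty is that in an irregular graph a node may be called very rarely, so a small informed set need not triple in a round.
We construct node weights, by maximizing a quadratic function, for which the informed \emph{weight} does nearly triple.
If the boundary expansion is high, we show that a constant number of rounds is worth one flooding step, which removes a factor of $\log\Delta$ from the corresponding estimate in~\cite{G14}.
This case then contributes only to the error term.

The same methods give two results on the protocol $k$-\PPull, in which every node makes $k$ independent calls per round.
\begin{enumerate}
\item
Theorems~\ref{thm:ub} and~\ref{thm:lb} hold for $k$-\PPull{} with $B$ replaced by
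\[
    B_k=\frac{\ell\,(2L-\ell)}{\ln(2k+1)\cdot\ln(1+\alpha)},
\]
and with $C$ and $m_0$ independent of $k$.
We prove both theorems directly in this form.
In particular, $k=\Delta^{\Omega(1)}$ calls remove the factor $\log\Delta$ altogether, a question mentioned in~\cite{CFV25}.

\item
For small-set vertex expanders with expansion $\psi>1$ and $k>\log^3n$, Cruciani, Forster, and de~Vos~\cite{CFV25} proved an upper bound of $O(\log_\psi n\cdot\log_kn)$ and a lower bound of $\Omega(\log_\psi n+\log_kn)$, and asked to close the gap.
We show in Appendix~\ref{sec:smallset} that their upper bound is the truth.
\end{enumerate}

\paragraph{Related Work.}

On the complete graph, \Push{} takes $(1+o(1))(\log_2n+\ln n)$ rounds~\cite{FG85,P87}, and \PPull{} takes $(1+o(1))\log_3n$ rounds~\cite{KSSV00}; see~\cite{DK17} for finer estimates.
Leading constants for nearly regular graphs with strong spectral expansion were obtained in~\cite{PPSS15,DPR21,ORSS24}.
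As in~\cite{DK17,ORSS24}, we control the variance of a single round through negative correlation.

For general graphs, Feige, Peleg, Raghavan, and Upfal~\cite{FPRU90} proved the bound $O(\Delta(\diam+\log n))$.
Their observation that the degrees along a shortest path have a small sum also underlies the linear bound of~\cite{ACMW17} and our Section~\ref{sec:warmup}.

The closest work is~\cite{G14}.
Besides boundary expansion, we take from it the idea of following a rumor backwards from a boundary node until the informed nodes have a large sum of inverse degrees, the restriction of that process to active and passive nodes, and the use of second moments and of pushes when the boundary expansion is high.
Tracking the boundary together with the informed set, and using cliques to slow the rumor down, go back to~\cite{GS12}.
Our proofs do not use the results of these papers.

\section{Notation}
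\label{sec:notation}

The graph $G=(V,E)$ is simple and connected.
We write $N(v)$ for the set of neighbors of $v$, and $\deg(v)=|N(v)|$.
For $S\subseteq V$, the \emph{boundary} $\partial S$ consists of the nodes outside $S$ with a neighbor in $S$, and $S^+=S\cup\partial S$.
The graph has vertex expansion at least $\alpha$ if $|\partial S|\ge\alpha|S|$ whenever $|S|\le n/2$.
For a function $g$ on nodes, $g(S)=\sum_{v\in S}g(v)$.
We let $x_+=\max\{x,0\}$ and $\ln^+x=(\ln x)_+$.
Constants hidden by $O(\cdot)$ are absolute.

From now on the protocol is $k$-\PPull, and $\kappa=2k+1$.
A reader interested in the classic protocol may take $k=1$ and $\kappa=3$.
With $a=\ln(1+\alpha)$, let
\begin{equation}
\label{eq:Lambda}
    \Lambda=\frac1a\int_0^L\min\{\ell,y\}\,dy=\frac{\ell(2L-\ell)}{2a}\ge\frac{\ell L}{2a},
    \qquad\text{so that}\qquad
    B_k=\frac{2\Lambda}{\ln\kappa}.
\end{equation}
Note that $L\ge\ell\ge\ln2$ and $1\le s\le1/\alpha$.

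The set of informed nodes after round $t$ is $I_t$.
For non-empty $V_1,V_2\subseteq V$, let $T(V_1,V_2)$ be the number of rounds until a rumor initially known to exactly $V_1$ reaches some node of $V_2$.
Ignoring calls, or letting nodes forget the rumor, can only delay the process, and we use this freely.
The next lemma is standard~\cite{CLP10b,GS12,G14}.

\begin{lemma}
\label{lem:symmetry}
$T(V_1,V_2)$ and $T(V_2,V_1)$ have the same distribution.
\end{lemma}
\begin{proof}
The calls of rounds $1,\dots,t$ carry a rumor from $V_1$ to $V_2$ iff the same rounds, in reverse order, carry one from $V_2$ to $V_1$.
The rounds are independent and identically distributed.
\end{proof}

We measure random times by $\M_\lambda[X]=\lambda^{-1}\ln\Exp[e^{\lambda X}]$, for $\lambda>0$.

\begin{lemma}
\label{lem:moments}
\begin{enumerate}[(a)]
\item $\M_\lambda[X]$ is non-decreasing in $\lambda$, and $\Pr(X>\M_\lambda[X]+x)\le e^{-\lambda x}$.
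\item If $\M_\lambda[X]\le t$, and $\M_\lambda[Y]\le t'$ conditionally on every outcome of a history that determines $X$, then $\M_\lambda[X+Y]\le t+t'$.
\item If $\Pr(X>t+x)\le Ke^{-2\lambda x}$ for all $x\ge0$, then $\M_\lambda[X]\le t+\lambda^{-1}\ln(1+K)$.
\item If $X$ is geometric on $\{1,2,\dots\}$ with mean $d$, and $\lambda\le1/(2d)$, then $\M_\lambda[X]\le2d$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from Jensen's and Markov's inequalities, and (b) by conditioning.
For (c), $\Exp[e^{\lambda(X-t)}]\le1+\int_0^\infty\lambda e^{\lambda x}Ke^{-2\lambda x}dx=1+K$.
For (d), $\Exp[e^{\lambda X}]=1/(1-d(1-e^{-\lambda}))\le1/(1-\lambda d)\le e^{2\lambda d}$.
\end{proof}

\section{Warm-up: The Last Nodes Are Informed in Linear Time}
\label{sec:warmup}

We begin with the end of the process.
The following lemma lets us avoid a union bound over all $n$ nodes, which is too costly when $\alpha$ is small.
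Its proof also shows a pattern that we use again: bound the time for each node separately, and then apply Markov's inequality to the number of nodes that are late.

\begin{lemma}
\label{lem:last}
Suppose that at most $1/\alpha$ nodes are uninformed.
For every $x\ge0$, with probability at least $1-e^{-x}$ all nodes are informed within $26/\alpha+4sx$ further rounds.
\end{lemma}
\begin{proof}
Let $U\ne\emptyset$ be the set of uninformed nodes, and let $s'=\min\{\Delta,|U|\}\le s$.
Fix $u\in U$ and a shortest path $u=v_0,v_1,\dots,v_r$ from $u$ to $V-U$.
The nodes $v_0,\dots,v_{r-2}$ have all their neighbors in $U$, so each has degree at most $s'$.
No node is adjacent to more than three nodes of a shortest path, so these degrees sum to at most $3|U|$.
The node $v_{r-1}$ has at most $|U|-1$ neighbors in $U$ and at least one outside, so each of its calls leaves $U$ with probability at least $1/s'$.

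Let $v_{r-1},\dots,v_0$ pull the rumor one after the other.
The time this takes is dominated by a sum of independent geometric variables, whose means are at most $s'$ each and at most $4|U|$ in total.
By Lemma~\ref{lem:moments}(a,b,d), $u$ is uninformed after $8|U|+y$ rounds with probability at most $e^{-y/(2s')}$.

Let $\theta$ be the number of rounds until at most $|U|/2$ nodes are uninformed.
Markov's inequality gives $\Pr(\theta>8|U|+y)\le2e^{-y/(2s')}$.
By Lemma~\ref{lem:moments}(a,c),
\[
    \M_{1/(4s)}[\theta]\le\M_{1/(4s')}[\theta]\le8|U|+4s'\ln3\le13|U|.
\]
We repeat this until no uninformed node is left.
Since $|U|$ halves each time, the total time has $\M_{1/(4s)}$ at most $26/\alpha$, and Lemma~\ref{lem:moments}(a) completes the proof.
\end{proof}

\section{Upper Bound with Vertex Expansion}
\label{sec:ub}

This section proves Theorem~\ref{thm:ub}.
We fix $0<\epsilon\le1/100$ and prove the bound with a factor $1+O(\epsilon)$ in front of $B_k$, which suffices after rescaling $\epsilon$.

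We divide the time until more than $n/2$ nodes are informed into \emph{steps}.
If the informed set $S$ has boundary expansion at most $\epsilon^2$, the next step lasts until almost all of $\partial S$ is informed.
These steps are analyzed in Section~\ref{sec:low}, and they produce the main term.
Otherwise the next step is a single round, in which $S^+$ is likely to grow (Section~\ref{sec:high}).
In Section~\ref{sec:main} we add up the steps, and finish with Lemmata~\ref{lem:symmetry} and~\ref{lem:last}.

\subsection{Boundary Expansion}

For $Y\subseteq V$ and $z\in V$, let
\[
    \mu_Y(z)=\sum_{v\in N(z)\cap Y}\frac1{\deg(v)}.
\]
This is the expected number of calls that $z$ receives if each node of $Y$ makes one call.

\begin{definition}
The \emph{boundary expansion} of a non-empty set $S\subsetneq V$ is
\[
    h(S)=\frac1{|\partial S|}\sum_{z\notin S^+}\min\{1,\mu_{\partial S}(z)\}.
\]
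\end{definition}

This is within a factor of 2 of the measure of the same name in~\cite{G14}.
When $h(S)$ is small, most calls from $\partial S$ go either to $S^+$ or to a small number of nodes that receive many calls.

\subsection{The Case of Low Boundary Expansion}
\label{sec:low}

The following lemma is the heart of the proof.

\begin{lemma}
\label{lem:low}
Suppose that the informed set $S$ has $h(S)\le\epsilon^2$, and let $m=\min\{\Delta,|\partial S|\}$.
Let $\theta$ be the number of rounds until at least $(1-2\epsilon)|\partial S|$ nodes of $\partial S$ are informed.
Then
\[
    \M_{\epsilon^2/64}[\theta]\le(1+30\epsilon)\log_\kappa m+O(\epsilon^{-3}).
\]
\end{lemma}

By Lemma~\ref{lem:symmetry}, it suffices to show that most nodes $v\in\partial S$ are \emph{fast}, in the sense that a rumor started at $v$ reaches $S$ quickly.
We prove that every set in the following class contains at least one fast node (Sections~\ref{sec:weights} and~\ref{sec:fast}).
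We then show that if there were many slow nodes, some set of slow nodes would belong to the class (Section~\ref{sec:finish}).

\begin{definition}
\label{def:closed}
A non-empty set $Y\subseteq\partial S$ is \emph{almost closed} if there is a set $P\supseteq Y$ with
\[
    \sum_{v\in Y}\frac{|N(v)\cap P|}{\deg(v)}\ge(1-3\epsilon)|P|.
\]
\end{definition}

The left side is at most $|Y|$, so $|P|\le2|\partial S|$.

\subsubsection{Weights on an Almost Closed Set}
\label{sec:weights}

Fix $Y$ and $P$ as in Definition~\ref{def:closed}.
For adjacent $u,v\in P$ let
\[
    w(u,v)=\frac{\one[u\in Y]}{\deg(u)}+\frac{\one[v\in Y]}{\deg(v)},
\]
and let $w(u,v)=0$ for all other pairs.
Thus $w$ is symmetric, and $k\cdot w(u,v)$ is the expected number of calls per round that nodes of $Y$ make along the edge $uv$.
The sum of $w$ over ordered pairs is at least $(2-6\epsilon)|P|$, so its \emph{average} row sum is at least about 2.
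The next claim turns this into a statement about individual nodes.

\begin{claim}
\label{clm:weights}
There is a function $g\colon P\to[0,1]$, not identically zero, such that for every $u$ with $g(u)>0$,
\begin{equation}
\label{eq:weights}
    \sum_{v\in P}w(u,v)g(v)\ge(2-15\epsilon)g(u)+4\epsilon.
\end{equation}
\end{claim}
\begin{proof}
Let $g$ maximize, over the cube $[0,1]^P$, the function
\[
    Q(g)=\sum_{u,v\in P}w(u,v)g(u)g(v)-(2-15\epsilon)\sum_{u\in P}g(u)^2-8\epsilon\sum_{u\in P}g(u).
\]
At the all-ones vector, $Q\ge\epsilon|P|>0=Q(0)$, so $g\ne0$.
If $g(u)>0$, then $g(u)$ can be decreased without leaving the cube.
Hence the partial derivative of $Q$ with respect to $g(u)$ is non-negative, and this is~\eqref{eq:weights}.
\end{proof}

The additive term $4\epsilon$ will pay for the calls that are wasted on informed nodes.

\subsubsection{Spreading a Rumor from an Almost Closed Set}
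\label{sec:fast}

Let $\lambda=\epsilon^2/32$ and $t^*=\lceil(1+30\epsilon)\log_\kappa m\rceil$.

\begin{lemma}
\label{lem:fast}
Every almost closed set contains a node $u_0$ with $\M_\lambda[T(u_0,S)]\le t^*+O(\epsilon^{-3})$.
\end{lemma}

Let $g$ be as in Claim~\ref{clm:weights}, let $P'=\{v\in P\colon g(v)>0\}$, and call the nodes of $A=Y\cap P'$ \emph{active}.
By~\eqref{eq:weights}, $w$ is positive on some pair of nodes of $P'$, so $A\ne\emptyset$.
Start the rumor at any $u_0\in A$, and ignore all calls except those made by active nodes to nodes of $P'$.
Let $R_t\subseteq P'$ be the informed set of this restricted process after $t$ rounds.

For $R\subseteq P'$ define
\[
    \bar R=\Big\{v\in A\colon v\in R\ \text{ or }\ \frac{k\,|N(v)\cap R|}{\deg(v)}>\epsilon\Big\},
    \qquad
    H(R)=\sum_{v\in\bar R}\frac k{\deg(v)}.
\]
The set $\bar R$ holds the active nodes that are informed or will soon be.
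Each of them has a neighbor in $S$, so the rumor is about to reach $S$ once $H(R_t)$ is large.
Let
\[
    \tau=\min\{t\colon H(R_t)>\epsilon\}.
\]
We show that until time $\tau$ the weight $g(R_t)$ grows by a factor of nearly $\kappa$ per round.

\begin{claim}
\label{clm:growth}
Condition on $R_t=R$, where $H(R)\le\epsilon$, and let $D=g(R_{t+1})-g(R)$.
Then
\[
    \Exp[D]\ge k\big((2-17\epsilon)g(R)+\epsilon\big)
    \qquad\text{and}\qquad
    \Var[D]\le\Exp[D].
\]
\end{claim}
\begin{proof}
For $v\in P'-R$ let $a_v=k\,\mu_{R\cap A}(v)$.
Let $b_v=k|N(v)\cap R|/\deg(v)$ if $v\in A-\bar R$, and $b_v=0$ otherwise.
We have $a_v\le H(R)\le\epsilon$ and $b_v\le\epsilon$.
All calls are independent, so
\[
    \Pr(v\in R_{t+1})\ge1-e^{-a_v-b_v}\ge(1-\epsilon)(a_v+b_v).
\]

Compare $\sum_{v\in P'-R}g(v)(a_v+b_v)$ with $k\sum_{u\in R}\sum_{v\in P'}w(u,v)g(v)$.
The first sum omits two kinds of terms of the second: the terms $k\,g(v)/\deg(u)$ with $u\in R\cap A$ and $v\in R$, and the terms $k\,g(v)/\deg(v)$ with $u\in R$ and $v\in\bar R$.
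As $g\le1$, each kind totals at most $|R|\cdot H(R)\le\epsilon|R|$.
Summing~\eqref{eq:weights} over $u\in R$ therefore gives
\[
    \sum_{v\in P'-R}g(v)(a_v+b_v)
    \ge k\big((2-15\epsilon)g(R)+4\epsilon|R|\big)-2\epsilon|R|
    \ge k\big((2-15\epsilon)g(R)+2\epsilon\big).
\]
Multiplying by $1-\epsilon$ yields the bound on $\Exp[D]$.

For the variance, take distinct $v,v'\in P'-R$.
Their pulls are independent of each other and of all pushes.
A single call of a node in $R\cap A$, which goes to $v$ with probability $q$ and to $v'$ with probability $q'$, misses both with probability $1-q-q'\le(1-q)(1-q')$.
So the events $v\notin R_{t+1}$ and $v'\notin R_{t+1}$ have non-positive covariance, and so do their complements.
Hence $\Var[D]\le\sum_{v\in P'-R}g(v)^2\Pr(v\in R_{t+1})\le\Exp[D]$.
\end{proof}

\begin{claim}
\label{clm:tau}
For every integer $j\ge0$, $\Pr(\tau>t^*+2j)=O(1/\epsilon)\cdot e^{-\epsilon^2j/2}$.
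\end{claim}
\begin{proof}
Let $x_t=g(R_t)+1/\epsilon$.
Condition on the first $t$ rounds, suppose $t<\tau$, and write $x=x_t$, $D=x_{t+1}-x_t$ and $\nu=\Exp[D]$.
The identity
\[
    \frac1{x+D}=\frac1{x+\nu}-\frac{D-\nu}{(x+\nu)^2}+\frac{(D-\nu)^2}{(x+\nu)^2(x+D)},
\]
together with $D\ge0$ and $\Var[D]\le\nu$, gives
\begin{equation}
\label{eq:ratio}
    \Exp\Big[\frac{x_t}{x_{t+1}}\Big]\le\frac x{x+\nu}+\frac\nu{(x+\nu)^2}.
\end{equation}
We use this in two ways.
By Claim~\ref{clm:growth} we always have $\nu\ge g(R_t)+\epsilon\ge\epsilon^2x$.
Since $x\ge1/\epsilon$, the right side of~\eqref{eq:ratio} is at most
\begin{equation}
\label{eq:slow}
    1-(1-\epsilon)\frac\nu{x+\nu}\le1-\epsilon^2/2.
\end{equation}
If $x\ge\epsilon^{-2}$, then $g(R_t)\ge(1-\epsilon)x$.
Thus $\nu\ge(2-19\epsilon)kx$ and $x+\nu\ge(1-10\epsilon)\kappa x$, and the right side of~\eqref{eq:ratio} is at most
\begin{equation}
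\label{eq:quick}
    \frac{x+1}{x+\nu}\le\frac{1+\epsilon}{(1-10\epsilon)\kappa}\le\kappa^{-(1-12\epsilon)}=:\rho.
\end{equation}
Note that $\rho<1/2$.

Iterating~\eqref{eq:slow} gives $\Exp[\one[\tau>j]/x_j]\le\epsilon e^{-\epsilon^2j/2}$, and hence
\begin{equation}
\label{eq:first}
    \Pr(\tau>j,\ x_j<\epsilon^{-2})\le\epsilon^{-1}e^{-\epsilon^2j/2}.
\end{equation}
Now let $t=t^*+2j$, and let $\mathcal E$ be the event that $x_j\ge\epsilon^{-2}$ and $\tau>t$.
Iterating~\eqref{eq:quick} from round $j$ to round $t$ gives $\Exp[\one[\mathcal E]/x_t]\le\epsilon^2\rho^{t^*+j}$.

On the other hand, $x_t$ cannot be large if $\tau>t$.
Indeed, $H(R_t)\le1$ implies $|R_t\cap A|\le\Delta/k$.
Nodes outside $A$ are informed only by calls from informed active nodes, so at most $\Delta$ of them were informed in each round.
Hence $|R_t|\le(t+1)\Delta$.
Also $|R_t|\le|P|\le2|\partial S|$.
It follows that $x_t\le2(t+1)m+1/\epsilon\le3(t+1)m/\epsilon$.
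Since $(1+30\epsilon)(1-12\epsilon)\ge1+\epsilon$, we have $m\rho^{t^*}\le m^{-\epsilon}$, and so
\[
    \Pr(\mathcal E)\le3\epsilon\,(t^*+2j+1)\,m^{-\epsilon}\,2^{-j}=O\big((j+1)2^{-j}\big).
\]
The last step uses $t^*\le2\ln m+1$ and $\epsilon\ln m\le m^\epsilon$.
Adding~\eqref{eq:first} proves the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fast}]
Condition on the first $\tau$ rounds, let $R=R_\tau$, and split the later rounds into pairs.
In the first round of a pair, each $v\in\bar R-R$ pulls the rumor from $R$ with probability at least $1-e^{-\epsilon}\ge\epsilon/2$.
In the second, each $v\in\bar R$ calls a neighbor in $S$ with probability at least $1-e^{-k/\deg(v)}\ge\frac12\min\{1,k/\deg(v)\}$.
These events are independent, and $\sum_{v\in\bar R}\min\{1,k/\deg(v)\}\ge\min\{1,H(R)\}>\epsilon$.
So each pair of rounds fails to deliver the rumor to $S$ with probability at most $e^{-\epsilon^2/4}$, whatever happened in earlier pairs.

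Together with Claim~\ref{clm:tau}, this gives $\Pr(T(u_0,S)>t^*+4j)=O(1/\epsilon)\cdot e^{-\epsilon^2j/4}$ for integers $j\ge0$.
Thus $\Pr(T(u_0,S)>t^*+x)=O(1/\epsilon)\cdot e^{-2\lambda x}$ for all $x\ge0$, and Lemma~\ref{lem:moments}(c) applies.
\end{proof}

\subsubsection{Finishing the Proof of Lemma~\ref{lem:low}}
\label{sec:finish}

Let $f(v)=\M_\lambda[T(v,S)]$, so that $f=0$ on $S$.
Let $t_0=t^*+O(\epsilon^{-3})$ be the bound of Lemma~\ref{lem:fast}.

Suppose that at least $\epsilon\deg(v)$ neighbors $u$ of a node $v$ have $f(u)\le t$.
Then
\begin{equation}
\label{eq:neighbors}
    f(v)\le t+2/\epsilon.
\end{equation}
To see this, wait until $v$ pushes the rumor to such a neighbor, and then continue from that neighbor alone.
The wait is geometric with mean at most $1/\epsilon$, so Lemma~\ref{lem:moments}(b,d) gives~\eqref{eq:neighbors}.

Let $J=\lceil\epsilon^{-2}\rceil$, and consider the decreasing sequence of sets
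\[
    Y_i=\{v\in\partial S\colon f(v)>t_0+2i/\epsilon\},\qquad i=0,\dots,J.
\]

\begin{claim}
\label{clm:few}
$|Y_J|\le\epsilon|\partial S|$.
\end{claim}
\begin{proof}
Suppose not.
There is an $i<J$ with $|Y_i-Y_{i+1}|\le\epsilon^2|\partial S|$.
Let $Y=Y_i$, and note that $\epsilon^2|\partial S|\le\epsilon|Y|$.
We show that $Y$ is almost closed.
This contradicts Lemma~\ref{lem:fast}, because $f>t_0$ on $Y$.

Every node of $S^+-Y$ has $f\le t_0+2i/\epsilon$.
By~\eqref{eq:neighbors}, each $v\in Y_{i+1}$ has fewer than $\epsilon\deg(v)$ neighbors in $S^+-Y$.
Hence
\[
    \sum_{v\in Y}\frac{|N(v)\cap(S^+-Y)|}{\deg(v)}\le\epsilon|Y_{i+1}|+|Y_i-Y_{i+1}|\le2\epsilon|Y|.
\]
Let $Z=\{z\notin S^+\colon\mu_{\partial S}(z)\ge1\}$.
By the definition of $h(S)$,
\[
    |Z|+\sum_{v\in Y}\frac{|N(v)-(S^+\cup Z)|}{\deg(v)}
    =|Z|+\sum_{z\notin S^+\cup Z}\mu_Y(z)
    \le h(S)\,|\partial S|\le\epsilon|Y|.
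\]
For $P=Y\cup Z$ these two inequalities give
\[
    \sum_{v\in Y}\frac{|N(v)\cap P|}{\deg(v)}\ge|Y|-2\epsilon|Y|-(\epsilon|Y|-|Z|)\ge(1-3\epsilon)|P|.
    \qedhere
\]
\end{proof}

Let $t_1=t_0+2J/\epsilon=t^*+O(\epsilon^{-3})$.
By Lemmata~\ref{lem:symmetry} and~\ref{lem:moments}(a), every $v\in\partial S-Y_J$ satisfies $\Pr(T(S,v)>t_1+x)\le e^{-\lambda x}$.
If $\theta>t_1+x$, then by Claim~\ref{clm:few} more than $\epsilon|\partial S|$ of these nodes are uninformed after $t_1+x$ rounds.
Markov's inequality gives $\Pr(\theta>t_1+x)\le\epsilon^{-1}e^{-\lambda x}$.
Lemma~\ref{lem:moments}(c), with $\lambda/2=\epsilon^2/64$ in place of $\lambda$, now yields Lemma~\ref{lem:low}.

\subsection{The Case of High Boundary Expansion}
\label{sec:high}

Here we consider one round, and only the first call of each node.
The expected growth of $I_t^+$ is $\Omega(h(S)|\partial S|)$, but this could be due to rare and very large jumps.
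The next lemma shows that the estimate survives truncation of the jumps.

\begin{lemma}
\label{lem:high}
Suppose that $I_t=S$ with $h(S)>0$, and let $\Gamma=|I_{t+1}^+|-|S^+|$.
For every $d\ge\min\{\Delta,|S^+|\}$,
\[
    \Exp[\min\{\Gamma,d\}]\ge\tfrac1{16}\min\{h(S)|\partial S|,\ d\}.
\]
\end{lemma}
\begin{proof}
Let $X_1=\{u\in\partial S\colon\deg(u)\le2d\}$ and $X_2=\partial S-X_1$.
Since $\sum_z\mu_{X_2}(z)=|X_2|$,
\begin{equation}
\label{eq:split}
    h(S)|\partial S|\le\sum_{z\notin S^+}\min\{1,\mu_{X_1}(z)\}+|X_2|.
\end{equation}

\textbf{Case 1: $|X_2|\ge h(S)|\partial S|/2$.}
Then $\Delta>2d$, and so $d\ge|S^+|$.
Each node of $X_2$ has more than $d$ neighbors outside $S^+$, so $\Gamma\ge d$ if any of them is informed.
Each node of $S$ has degree at most $|S^+|\le d$, and there are at least $|X_2|$ edges between $S$ and $X_2$.
Hence the probability that no node of $S$ pushes the rumor to $X_2$ is at most $e^{-|X_2|/d}$, and
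\[
    \Exp[\min\{\Gamma,d\}]\ge d\,(1-e^{-|X_2|/d})\ge\tfrac12\min\{|X_2|,d\}.
\]

\textbf{Case 2: $|X_2|<h(S)|\partial S|/2$.}
Fix a neighbor in $S$ for each $u\in X_1$, and let $U$ be the set of nodes of $X_1$ whose first call goes to that neighbor.
Each $u\in X_1$ lies in $U$ independently with probability $1/\deg(u)$.
Let $\gamma(U)$ be the number of nodes outside $S^+$ with a neighbor in $U$.
Then $\Gamma\ge\gamma(U)$, and by~\eqref{eq:split},
\[
    \nu:=\Exp[\gamma(U)]\ge\sum_{z\notin S^+}\big(1-e^{-\mu_{X_1}(z)}\big)\ge h(S)|\partial S|/4.
\]
The difference $\gamma(U)-\gamma(U-\{u\})$ counts the nodes outside $S^+$ whose only neighbor in $U$ is $u$.
These differences are at most $2d$ each, and they sum to at most $\gamma(U)$.
The Efron--Stein inequality~\cite[Theorem~3.1]{BLM13} therefore gives
\[
    \Var[\gamma(U)]\le\sum_{u\in X_1}\Exp\big[(\gamma(U)-\gamma(U-\{u\}))^2\big]\le2d\nu.
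\]
Using $\min\{y,b\}\ge y-y^2/(4b)$ with $b=d+\nu$, we obtain
\[
    \Exp[\min\{\gamma(U),d+\nu\}]\ge\nu-\frac{\nu^2+2d\nu}{4(d+\nu)}\ge\frac\nu2.
\]
Finally,
$\Exp[\min\{\Gamma,d\}]\ge\frac d{d+\nu}\cdot\frac\nu2\ge\frac14\min\{\nu,d\}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ub}}
\label{sec:main}

As long as the informed set $S$ has at most $n/2$ nodes, we start a new step.
If $h(S)>\epsilon^2$, it is a \emph{high step} and consists of one round.
Otherwise it is a \emph{low step} and lasts for the $\theta$ rounds of Lemma~\ref{lem:low}.
We bound the two kinds separately, using the function
\[
    F(y)=\alpha^{-1}\ln(1+\alpha y).
\]
It is increasing, and $F(n)\le2L/\alpha$ because $\alpha n\ge2$.

\begin{claim}
\label{clm:highsteps}
For $x\ge0$, with probability at least $1-e^{-x}$ there are $O(\epsilon^{-2}(L/\alpha+sx))$ high steps.
\end{claim}
\begin{proof}
Consider a high step that starts from $I_t=S$, and let $q=1+\alpha|S^+|$.
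Since $|\partial S|\ge\max\{1,\alpha|S|\}$, we have $q\le3|\partial S|$.
Also $sq\ge\min\{\Delta,|S^+|\}$.
Let $W=\min\{\Gamma/q,s\}$, with $\Gamma$ as in Lemma~\ref{lem:high}.
That lemma, with $d=sq$, gives $\Exp[W]\ge\epsilon^2/48$.
As $0\le W\le s$,
\[
    \Exp[e^{-W/s}]\le1-\Exp[W]/(2s)\le e^{-\epsilon^2/(96s)}.
\]
So the product of the factors $\exp(\epsilon^2/(96s)-W/s)$, over the high steps so far, is a supermartingale.
With probability at least $1-e^{-x}$ it never exceeds $e^x$.
In that case the number of high steps is at most $96\epsilon^{-2}(\sum W+sx)$.

Since $\alpha W\le1$, the step increases $F(|I_t^+|)$ by $\alpha^{-1}\ln(1+\alpha\Gamma/q)\ge W/2$.
This quantity never decreases, so $\sum W\le2F(n)\le4L/\alpha$.
\end{proof}

\begin{claim}
\label{clm:lowsteps}
For $x\ge0$, with probability at least $1-e^{-x}$ the total length of the low steps is at most
$(1+O(\epsilon))B_k/2+O(\epsilon^{-3}(L/\alpha+x))$.
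\end{claim}
\begin{proof}
Let $S_1,\dots,S_r$ be the informed sets at the start of the low steps, and let $\theta_1,\dots,\theta_r$ be the lengths of these steps.
Let $\beta_j$ be the bound of Lemma~\ref{lem:low} for $S_j$.
The partial products of $\exp(\epsilon^2(\theta_j-\beta_j)/64)$ form a supermartingale.
So with probability at least $1-e^{-x}$ we have $\sum\theta_j\le\sum\beta_j+64x/\epsilon^2$.
We now bound $\sum\beta_j$ deterministically.

Let $y_j=|S_j|$ for $j\le r$, and $y_{r+1}=n$.
Write $|\partial S_j|=c_j\max\{1,\alpha y_j\}$, where $c_j\ge1$.
Then
\begin{equation}
\label{eq:progress}
    y_{j+1}\ge y_j+(1-2\epsilon)\,c_j\max\{1,\alpha y_j\}.
\end{equation}
In particular $y_{j+1}-y_j\ge c_j(1+\alpha y_j)/4$, and by concavity of the logarithm,
\[
    F(y_{j+1})-F(y_j)\ge\alpha^{-1}\ln(1+\alpha c_j/4)\ge\tfrac14\ln(1+c_j).
\]
Hence $\sum_j\ln(1+c_j)\le8L/\alpha$, so both $r$ and $\sum_j\ln c_j$ are $O(L/\alpha)$.

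Inequality~\eqref{eq:progress} also gives $\ln y_{j+1}-\ln y_j\ge(1-2\epsilon)a$.
Thus $\ln(\alpha y_{r+1-i})\le L-i(1-2\epsilon)a$, and
\begin{align*}
    \sum_{j=1}^r\ln\min\{\Delta,|\partial S_j|\}
    &\le\sum_{j=1}^r\ln c_j+\sum_{j=1}^r\min\{\ell,\ln^+(\alpha y_j)\}
    \\&\le O(L/\alpha)+\sum_{i\ge1}\min\big\{\ell,\,(L-i(1-2\epsilon)a)_+\big\}
    \le O(L/\alpha)+\frac\Lambda{1-2\epsilon}.
\end{align*}
The last step compares the sum with the integral in~\eqref{eq:Lambda}.
Therefore
\[
    \sum_j\beta_j\le\frac{1+30\epsilon}{1-2\epsilon}\cdot\frac{\Lambda}{\ln\kappa}+O(\epsilon^{-3}L/\alpha),
\]
and $\Lambda/\ln\kappa=B_k/2$.
\end{proof}

By the two claims, from any source, more than $n/2$ nodes are informed within
\[
    t(x)=(1+O(\epsilon))B_k/2+O\big(\epsilon^{-3}(L/\alpha+sx)\big)
\]
rounds, except with probability $2e^{-x}$.

Suppose now that a set $I$ of more than $n/2$ nodes is informed, and let $v\notin I$.
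A rumor started at $v$ has reached $I$ by the time it has reached more than $n/2$ nodes.
So Lemma~\ref{lem:symmetry} shows that $v$ is still uninformed after $t(x+L)$ further rounds with probability at most $2e^{-x}/(\alpha n)$.
By Markov's inequality, at most $1/\alpha$ nodes are uninformed at that time, except with probability $2e^{-x}$.
Lemma~\ref{lem:last} takes care of these nodes.

Altogether, with probability at least $1-5e^{-x}$, all nodes are informed within
\[
    t(x)+t(x+L)+26/\alpha+4sx=(1+O(\epsilon))B_k+O\big(\epsilon^{-3}(L/\alpha+sx)\big)
\]
rounds, where we used $s\le1/\alpha$.
Taking $x=\ln(5/p)$ proves Theorem~\ref{thm:ub}.

\section{Lower Bound with Vertex Expansion}
\label{sec:lb}

This section proves Theorem~\ref{thm:lb}.
The graph consists of a large expander with two \emph{tails} attached.
A tail is a sequence of layers that grow just fast enough for expansion $\alpha$, and each layer is split into cliques.
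The rumor starts at the tip of one tail and has to reach the tip of the other.
We fix $\epsilon\in(0,1/2]$ and assume that $m_0$ is large enough in terms of $\epsilon$.

We bound the time from below with a first-moment estimate.

\begin{lemma}
\label{lem:linear}
Let $A,A'\subseteq V$ be non-empty and disjoint, and let $\pi\colon V\to[0,\infty)$ be equal to a constant $\pi^*>0$ on $A'$.
Suppose that for some $\gamma\ge0$ and all $u\notin A'$,
\begin{equation}
\label{eq:linear}
    \sum_{v\in N(u)-A}\Big(\frac1{\deg(u)}+\frac1{\deg(v)}\Big)\pi(v)\le\gamma\,\pi(u).
\end{equation}
Then $\Pr(T(A,A')\le t)\le(1+k\gamma)^t\,\pi(A)/\pi^*$ for all $t\ge0$.
\end{lemma}
\begin{proof}
Start from $A$ and freeze the process when it reaches $A'$.
An edge $uv$ is used in a round with probability at most $k/\deg(u)+k/\deg(v)$.
By~\eqref{eq:linear}, the expectation of $\pi(I_t)$ grows by a factor of at most $1+k\gamma$ per round.
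Now apply Markov's inequality.
\end{proof}

\subsection{The Graph}

\begin{claim}
\label{clm:core}
There is a constant $d_\epsilon$ such that for every $n'\ge2$ there is an $n'$-node graph with maximum degree at most $d_\epsilon$ in which $|S^+|\ge\min\{4|S|,(1-\epsilon/4)n'\}$ for all $S$.
\end{claim}
\begin{proof}
We use the standard fact that there are constants $d_0$ and $\alpha_0>0$ such that for every $n'\ge2$, some $n'$-node graph has maximum degree at most $d_0$ and vertex expansion at least $\alpha_0$ (see~\cite{HLW06}).
Choose $t$ with $(1+\alpha_0)^t\ge4/\epsilon$, and join all pairs of nodes at distance at most $2t$ in such a graph.

In the original graph, the ball of radius $t$ around $S$ has at least $4|S|$ nodes or more than $n'/2$ nodes.
In the second case, let $S'$ be the set of nodes at distance more than $2t$ from $S$.
The ball of radius $t$ around $S'$ is disjoint from the one around $S$, so it has fewer than $n'/2$ nodes.
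Hence $|S'|\le(1+\alpha_0)^{-t}n'\le\epsilon n'/4$.
\end{proof}

Define layer sizes and their partial sums by
\[
    n_1=1,\qquad \sigma_j=n_1+\dots+n_j,\qquad n_{j+1}=\lceil\alpha\sigma_j\rceil.
\]
Then $\alpha\sigma_j\le2n_j$ and $n_j\le n_{j+1}\le2n_j$.
Let $r$ be the largest index with $\sigma_r\le\epsilon n/8$.
A tail has layers $V_1,\dots,V_r$ with $|V_j|=n_j$, and two kinds of edges.
\begin{itemize}
\item
Identify the nodes of $V_j$ with the open intervals $((i-1)/n_j,\,i/n_j)$, $1\le i\le n_j$.
Join nodes of consecutive layers if their intervals intersect.
A node of $V_j$ has at most two neighbors in $V_{j-1}$ and at most three in $V_{j+1}$.
Any $\xi n_j$ nodes of $V_j$ have at least $\xi n_{j+1}$ neighbors in $V_{j+1}$.
\item
Let $q_j=\min\{n_j,\lfloor\Delta/3\rfloor\}$, and split $V_j$ into cliques with sizes in $[q_j,2q_j)$.
\end{itemize}
The graph $G$ consists of two tails and a \emph{core} $K$, which is a graph as in Claim~\ref{clm:core} on the remaining $n-2\sigma_r\ge(1-\epsilon/4)n$ nodes.
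Each node in the last layer of a tail is joined to four nodes of $K$, and no node of $K$ is used twice.
This is possible because $8n_r\le\epsilon n\le|K|$.
All degrees are at most $\max\{2\Delta/3+6,\,d_\epsilon+1\}\le\Delta$.

\begin{claim}
$G$ has vertex expansion at least $\alpha$.
\end{claim}
\begin{proof}
Let $|S|\le n/2$ and $S_0=S\cap K$.
If $|S^+\cap K|\ge(1-\epsilon/4)|K|$, then $|S^+|\ge(1-\epsilon/2)n\ge(1+\alpha)|S|$, since $\alpha\le1-\epsilon$.

Otherwise Claim~\ref{clm:core} gives $|\partial S\cap K|\ge3|S_0|$.
Let $y$ be the number of nodes of $S$ in the last layers of the two tails.
We also have $|\partial S\cap K|\ge4y-|S_0|$.
Averaging these two bounds gives
\begin{equation}
\label{eq:coreboundary}
    |\partial S\cap K|\ge|S_0|+2y.
\end{equation}
In one tail, let $\xi_j=|S\cap V_j|/n_j$.
Then $|\partial S\cap V_{j+1}|\ge n_{j+1}(\xi_j-\xi_{j+1})_+\ge\alpha\sigma_j(\xi_j-\xi_{j+1})$.
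Summing by parts, the number of nodes of $\partial S$ in this tail is at least
\[
    \alpha\sum_{j=1}^{r-1}\sigma_j(\xi_j-\xi_{j+1})
    =\alpha\sum_{j=1}^rn_j\xi_j-\alpha\sigma_r\xi_r
    \ge\alpha\sum_{j=1}^r|S\cap V_j|-2|S\cap V_r|.
\]
Adding this bound for both tails to~\eqref{eq:coreboundary} gives $|\partial S|\ge\alpha|S|$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lb}}

Consider one tail.
We first estimate its layer sizes.

\begin{claim}
\label{clm:product}
With $c=\ln(1920/\epsilon^2)$, we have $\sum_{j=1}^{r-1}\ln^+(\epsilon q_j/15)\ge(1-2c/\ell)\Lambda$.
\end{claim}
\begin{proof}
Let $z_j=1+\alpha\sigma_j$, with $\sigma_0=0$.
For $j\ge0$ we have $z_j/2\le n_{j+1}\le z_j$, and so $z_{j+1}\le(1+\alpha)z_j$.
By the choice of $r$, $z_{r+1}>\epsilon\alpha n/8$.
Hence for $0\le i\le r-2$,
\[
    n_{r-1-i}\ge\frac{z_{r-2-i}}2\ge\frac{\epsilon\alpha n}{128}\,(1+\alpha)^{-i},
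\]
and therefore $\ln(\epsilon q_{r-1-i}/15)\ge\min\{\ell,L-ia\}-c$.
Since $n_1=1$, the displayed inequality also shows that $L-ia\le c$ for all $i\ge r-2$.
So the sum in the claim is at least
\[
    \sum_{i\ge0}\big(\min\{\ell,L-ia\}-c\big)_+
    \ge\frac1a\int_0^L\big(\min\{\ell,y\}-c\big)\,dy
    =\Lambda-\frac{cL}a,
\]
and $L/a\le2\Lambda/\ell$ by~\eqref{eq:Lambda}.
\end{proof}

Let $j_0$ be the first index with $q_{j_0}\ge15/\epsilon$.
By Claim~\ref{clm:product}, $j_0<r$.
Also $n_{j_0}\le2n_{j_0-1}<30/\epsilon$.
Let
\[
    A=V_1\cup\dots\cup V_{j_0},\qquad A'=V-(V_1\cup\dots\cup V_{r-1}).
\]
Put $\pi_j=0$ for $j<j_0$, $\pi_{j_0}=1$, and $\pi_{j+1}=(\epsilon q_j/15)\,\pi_j$ for $j_0\le j<r$.
This sequence is non-decreasing.
Let $\pi=\pi_j$ on $V_j$, and $\pi=\pi_r$ on all of $A'$.

We check~\eqref{eq:linear} with $\gamma=2+\epsilon$ for $u\in V_j$, $j<r$.
If $j<j_0$ the sum is empty, so let $j\ge j_0$.
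Every tail node has degree at least the size of its clique.
Hence the neighbors of $u$ in its own clique contribute at most $2\pi_j$.
There are at most five other neighbors, and each has degree at least $q_j/2$.
They contribute at most $5\cdot(3/q_j)\cdot\pi_{j+1}=\epsilon\pi_j$.

Let $t=(1-\epsilon)B_k/2=(1-\epsilon)\Lambda/\ln\kappa$.
Since $1+k\gamma\le(1+\epsilon/2)\kappa\le\kappa^{1+\epsilon/2}$, we have $(1+k\gamma)^t\le e^{(1-\epsilon/2)\Lambda}$.
By Claim~\ref{clm:product}, $\pi_r\ge e^{(1-\epsilon/4)\Lambda}$ for large $m_0$.
Lemma~\ref{lem:linear} and $\Lambda\ge\ell L/2$ now give
\begin{equation}
\label{eq:tail}
    \Pr(T(A,A')\le t)\le\frac{30}\epsilon\,e^{-\epsilon\Lambda/4}\le\frac1{2\alpha n}.
\end{equation}

Let the source be the node in $V_1$ of the first tail.
By~\eqref{eq:tail}, the rumor needs more than $t$ rounds to reach the last layer of that tail, except with probability $1/(2\alpha n)$.
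When it first does so, all informed nodes lie in the set $A'$ of the second tail.
The rumor still has to reach the set $A$ of the second tail.
By Lemma~\ref{lem:symmetry} and~\eqref{eq:tail}, this again takes more than $t$ rounds, except with probability $1/(2\alpha n)$.
As $2t=(1-\epsilon)B_k$, Theorem~\ref{thm:lb} follows.

\begin{thebibliography}{99}

\bibitem{ACMW17}
H.~Acan, A.~Collevecchio, A.~Mehrabian, and N.~Wormald.
On the push\&pull protocol for rumor spreading.
\emph{SIAM J. Discrete Math.}, 31(2), 2017. arXiv:1411.0948.

\bibitem{BLM13}
S.~Boucheron, G.~Lugosi, and P.~Massart.
\emph{Concentration Inequalities: A Nonasymptotic Theory of Independence}.
Oxford University Press, 2013.

\bibitem{CGLP18}
F.~Chierichetti, G.~Giakkoupis, S.~Lattanzi, and A.~Panconesi.
Rumor spreading and conductance.
\emph{J. ACM}, 65(4), 2018.

\bibitem{CLP10a}
F.~Chierichetti, S.~Lattanzi, and A.~Panconesi.
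Rumour spreading and graph conductance.
In \emph{Proc. SODA}, 2010.

\bibitem{CLP10b}
F.~Chierichetti, S.~Lattanzi, and A.~Panconesi.
Almost tight bounds for rumour spreading with conductance.
In \emph{Proc. STOC}, 2010.

\bibitem{CFV25}
E.~Cruciani, S.~Forster, and T.~de~Vos.
Towards constant time multi-call rumor spreading on small-set expanders.
In \emph{Proc. DISC}, 2025. arXiv:2508.18017.

\bibitem{DPR21}
R.~Daknama, K.~Panagiotou, and S.~Reisser.
Robustness of randomized rumour spreading.
\emph{Combin. Probab. Comput.}, 30(1), 2021. arXiv:1902.07618.

\bibitem{D87}
A.~Demers, D.~Greene, C.~Hauser, W.~Irish, J.~Larson, S.~Shenker, H.~Sturgis, D.~Swinehart, and D.~Terry.
Epidemic algorithms for replicated database maintenance.
In \emph{Proc. PODC}, 1987.

\bibitem{DK17}
B.~Doerr and A.~Kostrygin.
Randomized rumor spreading revisited.
In \emph{Proc. ICALP}, 2017. arXiv:2303.11150.

\bibitem{FPRU90}
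U.~Feige, D.~Peleg, P.~Raghavan, and E.~Upfal.
Randomized broadcast in networks.
\emph{Random Structures Algorithms}, 1(4), 1990.

\bibitem{FG85}
A.~Frieze and G.~Grimmett.
The shortest-path problem for graphs with random arc-lengths.
\emph{Discrete Appl. Math.}, 10, 1985.

\bibitem{G14}
G.~Giakkoupis.
Tight bounds for rumor spreading with vertex expansion.
In \emph{Proc. SODA}, pages 801--815, 2014. arXiv:1302.6243.

\bibitem{GS12}
G.~Giakkoupis and T.~Sauerwald.
Rumor spreading and vertex expansion.
In \emph{Proc. SODA}, pages 1623--1641, 2012.

\bibitem{HLW06}
S.~Hoory, N.~Linial, and A.~Wigderson.
Expander graphs and their applications.
\emph{Bull. Amer. Math. Soc.}, 43(4), 2006.

\bibitem{KSSV00}
R.~Karp, C.~Schindelhauer, S.~Shenker, and B.~V\"ocking.
Randomized rumor spreading.
In \emph{Proc. FOCS}, pages 565--574, 2000.

\bibitem{ORSS24}
C.~Out, N.~Rivera, T.~Sauerwald, and J.~Sylvester.
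Rumors with changing credibility.
In \emph{Proc. ITCS}, 2024. arXiv:2311.17040.

\bibitem{PPSS15}
K.~Panagiotou, X.~P\'erez-Gim\'enez, T.~Sauerwald, and H.~Sun.
Randomized rumour spreading: The effect of the network topology.
\emph{Combin. Probab. Comput.}, 24:457--479, 2015.

\bibitem{P87}
B.~Pittel.
On spreading a rumor.
\emph{SIAM J. Appl. Math.}, 47(1), 1987.

\bibitem{SS11}
T.~Sauerwald and A.~Stauffer.
Rumor spreading and vertex expansion on regular graphs.
In \emph{Proc. SODA}, 2011.

\end{thebibliography}

\appendix

\section{Proof of Corollary~\ref{cor:order}}

Here $k=1$.
The upper bound is Theorem~\ref{thm:ub} with $\epsilon=1/2$.
For the lower bound it suffices to give one graph for each of the two terms.
Let $m_0\ge3$ be the constant of Theorem~\ref{thm:lb} for $\epsilon=1/2$, and let $m_1\ge m_0+2$ be large enough.

\paragraph{The term $\ell L/\alpha$.}
If $\alpha n\ge m_0$, we use Theorem~\ref{thm:lb}.
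Otherwise $\ell L=O(1)$.
Let $d=\lceil\alpha n/2\rceil$, and on the nodes $1,\dots,n$ join $i$ and $j$ if $0<|i-j|\le d$.
The degrees are at most $2d\le\Delta$.
This graph is $d$-connected, so every non-empty $S$ with $|S|\le n/2$ has $|\partial S|\ge\min\{d,n-|S|\}\ge\alpha|S|$.
Its diameter is at least $(n-1)/d=\Omega(1/\alpha)$.

\paragraph{The term $s\ln(1/p)$.}
We have $2\le s\le n/2$.
Let $q=\max\{2,\lfloor s/4\rfloor\}$, so that $s/8\le q\le\min\{s,n/8\}$.
Take a core $K$ on $n-q$ nodes as in Claim~\ref{clm:core}, with $\epsilon=1/2$.
Pick $z\in K$ and add edges inside $K$ so that $z$ is adjacent to $q$ chosen nodes.
Attach a clique of $q$ new nodes to $z$ by a single edge.
The degrees are at most $d_{1/2}+q+1\le\Delta$.

Let $0<|S|\le n/2$ and $S_0=S\cap K$.
If $S_0=\emptyset$, then $|\partial S|\ge1\ge\alpha q\ge\alpha|S|$.
Otherwise Claim~\ref{clm:core} gives either $|\partial S|\ge3|S_0|\ge|S_0|+\alpha q\ge\alpha|S|$, or $|S^+|\ge(7/8)^2n\ge(1+\alpha)|S|$.
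So the vertex expansion is at least $\alpha$.

Both ends of the attaching edge have degree at least $q\ge2$.
The edge is therefore unused for $t$ rounds with probability at least $(1-1/q)^{2t}\ge e^{-3t/q}\ge e^{-24t/s}$.
Hence failure probability $p$ requires $t\ge s\ln(1/p)/24$.

\section{Tight Bound for Multiple Calls on Small-Set Expanders}
\label{sec:smallset}

Following~\cite{CFV25}, an $n$-node graph is a \emph{$(\psi,\delta)$-expander} if $|\partial S|\ge\psi|S|$ whenever $|S|\le\delta n$.
It is shown there that if $\psi>1$, $\delta>1/(2+2\psi)$ and $k>\log^3n$, then with high probability $k$-\PPull{} informs all nodes of such a graph in
\[
    O\Big(\Big(\log_\psi n+\psi^{-1}\big(\delta-\tfrac1{2+2\psi}\big)^{-1}\Big)\log_kn\Big)
\]
rounds.
For $\delta=4/(5+5\psi)$ this is $O(\log_\psi n\cdot\log_kn)$.
The lower bound $\Omega(\log_\psi n+\log_kn)$ of~\cite{CFV25} matches it when $\psi=n^{\Omega(1)}$.
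The next theorem gives the product for smaller $\psi$.

\begin{theorem}
Let $n$ be large enough and $2\le\psi\le n^{1/10}$.
There is an $n$-node $(\psi,\,4/(5+5\psi))$-expander, and a source, such that for every $k\ge1$, $k$-\PPull{} needs $\Omega(\log_\psi n\cdot\log_{2k+1}n)$ rounds with probability at least $1-n^{-1/4}$.
\end{theorem}
\begin{proof}
Let $q=\lceil\psi\rceil+1\le\psi^2$ and $r=\lfloor\log_q(n/5)\rfloor$.
For large $n$ we have $r\ge9$ and $r\ge\frac12\log_qn$.
Take cliques $V_0,\dots,V_{r-1}$ with $|V_j|=q^j$, and a clique $V_r$ on the remaining nodes, so that $|V_r|\ge4n/5\ge4q^r$.
For $j<r$, join each node of $V_j$ to $q$ \emph{children} in $V_{j+1}$, where no node is a child twice.

If $S$ misses $V_r$, its children show that $|S^+|\ge q|S|\ge(1+\psi)|S|$.
If $S$ meets $V_r$ and $|S|\le4n/(5+5\psi)$, then $|S^+|\ge4n/5\ge(1+\psi)|S|$.
So the graph has the required expansion.

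We apply Lemma~\ref{lem:linear} with $A=V_0$, $A'=V_r$, and $\pi=\pi_j$ on $V_j$, where $\pi_0=\pi_1=1$ and $\pi_{j+1}=q^{j-1}\pi_j$ for $j\ge1$.
The nodes of $V_j$ have degree at least $\max\{q,q^j\}$.
For $u\in V_j$ with $j<r$, the clique of $u$, its parent, and its set of children each contribute at most $2\pi_j$ to the left side of~\eqref{eq:linear}.
So we may take $\gamma=6$.
Further,
\[
    \ln\pi_r=\frac{(r-1)(r-2)}2\ln q\ge\frac1{16}\log_qn\cdot\ln n\ge\frac12\ln n.
\]
Let $t=\ln\pi_r/(4\ln\kappa)=\Omega(\log_\psi n\cdot\log_\kappa n)$.
Since $1+6k\le\kappa^2$, Lemma~\ref{lem:linear} gives $\Pr(T(V_0,V_r)\le t)\le\pi_r^{-1/2}\le n^{-1/4}$.
\end{proof}

\end{document}
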